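\documentclass{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand*\R{\mathbb{R}}
\newcommand*\D{\mathrm{d}}
\newcommand*\M{\mathrm{m}}
\newcommand*\p{\partial}
\newcommand*\En{\mathfrak{E}}
\newcommand*\Nn{\mathfrak{N}}
\newcommand*\Dc{\mathcal{D}}
\newcommand*\phS{\varphi_{\mathrm{S}}}
\newcommand*\phI{\varphi_{\mathrm{I}}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the global stability of some totally geodesic wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbrescia and Chen showed that for $d\ge3$ a totally geodesic wave map $\R^{1+d}\to\R\to M$ into a spaceform is globally stable under small compactly supported perturbations, provided the modes transverse to the geodesic have positive mass. We give a short proof. The exact perturbation equations are solved by Picard iteration, using the energy inequality on hyperboloids and one product estimate. The timelike and spacelike cases and all dimensions $d\geq 3$ are treated together. For $d=3$ we keep the regularity $H^3\times H^2$ and remove the loss in the decay rates. Positive mass requires the sign of curvature opposite to the one printed in the original statement, and we show that the printed sign leads to instability.
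\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M^n,g)$, $n\ge2$, be a spaceform, that is, a complete Riemannian manifold of constant sectional curvature $\kappa$. Let $\M=\operatorname{diag}(-1,1,\dots,1)$ be the Minkowski metric on $\R^{1+d}$. We study wave maps near a totally geodesic map of the form
\begin{equation}\label{eq:factor}
\R^{1+d}\xrightarrow{\ \phS\ }\R\xrightarrow{\ \phI\ }M,
\end{equation}
where $\phI$ is a Riemannian immersion and $\phS$ is a semi-Riemannian submersion. The latter is called \emph{timelike} if $\M(\D\phS,\D\phS)=-1$ and \emph{spacelike} if $\M(\D\phS,\D\phS)=1$. Our purpose is to give a short proof of the following theorem of Abbrescia and Chen \cite{AC}.

\begin{thm}[Rough version]\label{thm:rough}
Let $d\ge3$, and assume one of the following:
\begin{description}
\item[TL] $\phS$ is timelike and $\kappa>0$;
\item[SL] $\phS$ is spacelike and $\kappa<0$.
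\end{description}
Then every sufficiently small smooth perturbation of the Cauchy data of \eqref{eq:factor}, supported in a given ball, launches a global smooth wave map. This map stays close to \eqref{eq:factor} and converges to it in $C^1$ as $|t|\to\infty$.
\end{thm}

The precise version is Theorem \ref{thm:main}. It contains both of the precise statements \cite[Theorems 5.1 and 6.1]{AC}. The rough statement \cite[Theorem 1.1]{AC} is printed with the two signs of $\kappa$ interchanged, and in that form it is false; see Remark \ref{rmk:sign}.

The rest of the introduction reviews earlier work and describes the argument. Section \ref{sec:geometry} introduces coordinates on $M$, and Section \ref{sec:equations} derives the equations. Section \ref{sec:tools} contains the two estimates on which the proof rests. We prove stability in Section \ref{sec:stability}. Section \ref{sec:instability}, which is not needed for the stability proof, treats the opposite sign.

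\subsection{Some background and earlier proofs}
Sideris \cite{Sideris} proved stability for the composition of a geodesic with a free wave of finite energy. The maps \eqref{eq:factor} have infinite energy and do not decay. Abbrescia and Chen discovered that their perturbations obey a wave equation along the geodesic, coupled to Klein-Gordon equations in the transverse directions.

The proof in \cite{AC} expands the Christoffel symbols to third order and analyzes the resulting cubic system for $d=3$, term by term. It uses a cancellation between the top order quadratic terms, Hardy's inequality, the weighted Gagliardo--Nirenberg--Sobolev inequalities of \cite{AW}, and a bootstrap for three energies, the highest of which is allowed to grow. A further set of estimates handles the spacelike case.

The harder case $d=2$ was settled by Duan and Ma \cite{DM}. Dong and Wyatt \cite{DW} then found a simpler argument, which they note applies to $d\ge3$ as well. They bootstrap two levels of energy together with a pointwise bound, decompose the wave component using a divergence structure, and apply a conformal energy estimate. Duan, Ma and Zhang \cite{DMZ} allow more general targets and noncompact support when $d=2$. General existence theorems for wave--Klein-Gordon systems in $d=3$, at higher regularity, are due to Katayama \cite{Katayama} and to LeFloch and Ma \cite{LM}.

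\subsection{Explanation of the proof}
Write the perturbation as $\bm u=(u^1,\vec u\,)$, with $u^1$ along the geodesic and $\vec u=(u^2,\dots,u^n)$ transverse to it. The quadric model of the target gives the equations in closed form. They display to all orders the structure found in \cite{AC}: every nonlinear term has an undifferentiated factor from $\vec u$, and $u^1$ occurs only through its derivatives. We use no other structure.

On the hyperboloid $t^2-|x|^2=\tau^2$, the energy of order $k>d/2$ controls $\vec u$ in a Sobolev norm $\|\cdot\|_{\tau,0}$, and $\p\bm u$ in a weaker norm $\|\cdot\|_{\tau,1}$ carrying the weight $\tau/t$. The main point is the inequality
\[
\|fh\|_{\tau,0}\lesssim\tau^{-d/2}\,\|f\|_{\tau,0}\,\|h\|_{\tau,1}.
\]
It loses no derivatives, and it can be iterated because the same norm appears on $f$ and on $fh$. Starting from the factor $\vec u$, it bounds every nonlinear term of every degree by a multiple of the integrable function $\tau^{-d/2}$. Picard iteration therefore converges in a single norm. There is no hierarchy of energies and no division into cases. We need no cancellation, normal form, conformal energy or Hardy inequality.

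The ingredients are classical. The energy method on hyperboloids is due to Klainerman \cite{Klainerman}; see also \cite{Hormander,LM}. In commuting only with Lorentz boosts we follow \cite{Wong,AC}. The rate $\tau^{-d/2}$ is familiar from $L^2$--$L^\infty$ estimates; see for instance the introduction of \cite{DW} for $d=2$. The product inequality is a form of the multiplication property of weighted Sobolev spaces \cite{CC}, and we prove it by rescaling dyadic annuli as in \cite{Bartnik}. A contraction argument for a wave--Klein-Gordon system appears in \cite{Dong}. Our contribution is to observe that this one inequality proves the whole theorem at the regularity of \cite{AC}. The stability proof quotes only textbook Sobolev inequalities and the local Cauchy theory.

\begin{rmk}[Regularity and decay]
For $d=3$ and $k=2$, Theorem \ref{thm:main} requires smallness in $H^3\times H^2$, as in \cite{AC}. The decay estimates there contain a factor $\tau^\gamma$ with $0<\gamma<1/2$; ours hold with $\gamma=0$. Our argument does not reach $d=2$, where $\tau^{-d/2}$ is not integrable.
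\end{rmk}

\begin{rmk}[The sign condition]\label{rmk:sign}
The stated purpose of the sign condition in \cite{AC} is to make the Klein-Gordon masses positive. By Proposition \ref{prop:equations} the squared mass is $-\kappa\,\M(\D\phS,\D\phS)$, whereas \cite{AC} obtains its negative. The reason is that Lemma 3.4 and Section 3.1 of that paper use opposite conventions for the curvature tensor. The two model systems analyzed there have positive mass, so the theorems about them are unaffected. The pairing in Theorem \ref{thm:rough} agrees with the linear stability condition of \cite{DMZ}. For the other pairing, Proposition \ref{prop:unstable} proves nonlinear instability when $d=3$, and shows that the estimates of Theorem \ref{thm:main} fail for every $d\ge3$.
\end{rmk}

\section{Coordinates along the geodesic}\label{sec:geometry}

The second fundamental form of \eqref{eq:factor} is
\[
\phI'\,\nabla\D\phS+(\nabla_{\phI'}\phI')\,\D\phS\otimes\D\phS .
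\]
Since $\phI$ has unit speed, the two terms are orthogonal, so both vanish. Thus $\phS$ is affine and $\phI$ is a geodesic. Multiplying $g$ by a positive constant does not change the wave maps equation, so we may take $\kappa=\pm1$. After reparametrizing $\phI$ by the new arc-length, the background is $\phI\circ\ell$ for an affine function $\ell$. Put
\[
\sigma=\M(\D\ell,\D\ell).
\]
The cases \textbf{TL} and \textbf{SL} together amount to $\kappa\sigma<0$. We do not normalize $\ell$ further.

Equip $\R^{n+1}$ with the quadratic form $\langle p,p\rangle=\kappa p_0^2+p_1^2+\dots+p_n^2$. The universal cover $\widetilde M$ of $M$ is the component of $\{\langle p,p\rangle=\kappa\}$ containing $(1,0,\dots,0)$. We choose the covering so that $\phI$ lifts to $\theta\mapsto(c(\theta),\vec0\,)$, where
\[
c(\theta)=(\cos\theta,\sin\theta)\quad\text{if }\kappa=1,\qquad
c(\theta)=(\cosh\theta,\sinh\theta)\quad\text{if }\kappa=-1 .
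\]
In both cases $\langle c,c\rangle=\kappa$, $\langle c,c'\rangle=0$, $\langle c',c'\rangle=1$ and $c''=-\kappa c$. Wave maps into $\widetilde M$ project to wave maps into $M$, and Cauchy data lift to $\widetilde M$. So we work in $\widetilde M$.

For $\theta\in\R$ and $\vec y\in\R^{n-1}$ with $|\vec y\,|<1$, define
\begin{equation}\label{eq:chart}
\Psi(\theta,\vec y\,)=\big(\rho\,c(\theta),\,\vec y\,\big)\in\widetilde M,\qquad \rho=\sqrt{1-\kappa|\vec y\,|^2}.
\end{equation}
Since $\D\rho=-\kappa\rho^{-1}\vec y\cdot\D\vec y$, the pull-back metric is
\begin{equation}\label{eq:metric}
\Psi^*g=\rho^2\,\D\theta^2+|\D\vec y\,|^2+\kappa\rho^{-2}(\vec y\cdot\D\vec y\,)^2 .
\end{equation}
It is positive definite and independent of $\theta$. In particular $\Psi$ is a local diffeomorphism.

\begin{rmk}
The geodesic normal coordinates $(x^1,\vec x\,)$ of \cite{AC} are related to ours by $\theta=x^1$ and $\vec y=\vec x\,\sin|\vec x\,|/|\vec x\,|$, with $\sinh$ in place of $\sin$ if $\kappa=-1$. The map $\vec x\mapsto\vec y$ is a diffeomorphism near the origin which fixes the origin. Hence the smallness assumption and the pointwise estimates of Theorem \ref{thm:main} mean the same thing in either system.
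\end{rmk}

\section{The perturbed system and its wave--Klein-Gordon form}\label{sec:equations}

Write $\Box=-\p_t^2+\Delta$ and $\p=(\p_t,\nabla_x)$. We look for wave maps $\phi=\Psi(\ell+u^1,\vec u\,)$, so that $\bm u=(u^1,\vec u\,)=0$ is the background.

\begin{prop}\label{prop:equations}
Let $\bm u\in C^1\cap H^2_{\mathrm{loc}}$ with $|\vec u\,|<1$. Then $\phi$ is a wave map if and only if
\begin{equation}\label{eq:exact}
\Box u^1=\frac{2\kappa}{\rho^2}\sum_{i=2}^n u^i\,\M(\D u^i,\D\ell+\D u^1),\qquad
\Box\vec u+\kappa\sigma\vec u=-\kappa q\,\vec u,
\end{equation}
where $\rho^2=1-\kappa|\vec u\,|^2$ and
\[
q=-\sigma+\rho^2\,\M(\D\ell+\D u^1,\D\ell+\D u^1)+\sum_{i,j=2}^n\Big(\delta_{ij}+\frac{\kappa u^iu^j}{\rho^2}\Big)\M(\D u^i,\D u^j).
\]
\end{prop}

\begin{proof}
Let $\theta=\ell+u^1$. By \eqref{eq:metric} we have $\M^{\mu\nu}\langle\p_\mu\phi,\p_\nu\phi\rangle=\sigma+q$. Differentiating $\langle\phi,\phi\rangle=\kappa$ twice then shows that
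\[
W=\Box\phi+\kappa(\sigma+q)\phi
\]
is orthogonal to $\phi$. So $W$ is the part of $\Box\phi$ tangent to $\widetilde M$, and the wave maps equation is $W=0$.

The component of $W$ along $(c'(\theta),\vec0\,)$ is $\rho\Box u^1+2\M(\D\rho,\D\theta)$, and its vanishing is the first equation in \eqref{eq:exact}. The vanishing of the last $n-1$ components is the second. If both hold, then $W$ is a multiple of $(c(\theta),\vec0\,)$. This vector has inner product $\kappa\rho\neq0$ with $\phi$, so $W=0$.
\end{proof}

Call a function $\bm F(\vec u,\p\bm u)$ with values in $\R^n$ \emph{admissible} if near the origin it is a convergent power series in which every monomial has degree at least two and is divisible by one of $u^2,\dots,u^n$. We abbreviate it to $\bm F[\bm u]$, and for $\omega>0$ we consider the system
\begin{equation}\label{eq:system}
P\bm u=\bm F[\bm u],\qquad\text{where}\quad P\bm u=\big(\Box u^1,\ \Box\vec u-\omega^2\vec u\,\big).
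\end{equation}
The function $q$ is analytic in $(\vec u,\p\bm u)$ and vanishes at the origin. So when $\kappa\sigma<0$, the equations \eqref{eq:exact} have the form \eqref{eq:system} with $\omega^2=-\kappa\sigma$ and admissible $\bm F$.

The systems in \cite[Theorems 5.1 and 6.1]{AC} also have this form, with $\omega=1$. Their right hand sides are constant coefficient combinations of terms of the types $\vec u\,\p\bm u$, $(\vec u\,)^3$, $(\vec u\,)^2\p\bm u$ and $\vec u\,\p\bm u\,\p\bm u$.

\section{Analytical tools}\label{sec:tools}

Fix $d\ge3$, an integer $k>d/2$, and $\omega>0$. Constants in this section depend only on $d,k,n,\omega$. Let
\[
K=\{|x|\le t-1\},\qquad \tau=\sqrt{t^2-|x|^2},\qquad L^i=t\p_{x^i}+x^i\p_t\quad(1\le i\le d).
\]
On $K$ we have $1\le\tau\le t\le\tau^2$, so $K\cap\{\tau\le\tau_1\}$ is compact for every $\tau_1$. Let $\Dc$ be the space of smooth functions on $\R^{1+d}$, scalar or vector valued, with support in $K$.

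We parametrize the hyperboloid $\Sigma_\tau=\{t=\sqrt{\tau^2+|x|^2}\}$ by $x\in\R^d$ and integrate over it with respect to $\D x$. The boost $L^i$ is tangent to $\Sigma_\tau$, and in this parametrization it acts as $\sqrt{\tau^2+|x|^2}\,\p_{x^i}$. We write $L^\alpha$ for a string of $|\alpha|$ boosts. For $a\in\{0,1\}$ set
\[
\|f\|_{\tau,a}^2=\sum_{|\alpha|\le k}\int_{\Sigma_\tau}\Big(\frac\tau t\Big)^{2a}|L^\alpha f|^2\,\D x ,
\]
so that $\|f\|_{\tau,1}\le\|f\|_{\tau,0}$. The norm of a collection of functions, such as $\p\bm u$ or $L\bm u=(L^i u^j)_{i,j}$, is the sum of the norms of its members.

\begin{lem}[Product estimate]\label{lem:product}
For $f,h\in\Dc$, $\tau\ge1$ and $a\in\{0,1\}$,
\begin{align}
(\tau/t)^a|f|&\lesssim t^{-d/2}\|f\|_{\tau,a}\quad\text{on }\Sigma_\tau,\label{eq:sobolev}\\
\|fh\|_{\tau,0}&\le C_0\,\tau^{-d/2}\|f\|_{\tau,0}\|h\|_{\tau,1}.\label{eq:product}
\end{align}
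\end{lem}

\begin{proof}
Let $D_0=\{|y|<1\}$, and let $D_j=\{\frac12<|y|<1\}$ for all $j\ge1$. On these two domains $H^k$ embeds in $L^\infty$ and is an algebra, because $k>d/2$ \cite[Theorems 4.12 and 4.39]{AF}.

Put $\lambda_j=2^j\tau$. The sets $\lambda_jD_j$ are disjoint and their closures cover $\R^d$. On $\lambda_jD_j$ the substitution $x=\lambda_jy$ gives
\[
t=\lambda_jb_j(y),\qquad L^i=b_j(y)\,\p_{y^i},\qquad b_j(y)=\sqrt{4^{-j}+|y|^2}.
\]
On $D_j$ we have $\frac12\le b_j\le2$, and each derivative of $b_j$ is bounded uniformly in $j$. Hence $L^\alpha$ is a combination of the $\p_y^\beta$, $|\beta|\le|\alpha|$, with uniformly bounded coefficients, and conversely. With $f_j(y)=f|_{\Sigma_\tau}(\lambda_jy)$ it follows that
\begin{equation}\label{eq:dyadic}
\|f\|_{\tau,a}^2\approx\sum_{j\ge0}4^{-ja}\lambda_j^d\,\|f_j\|_{H^k(D_j)}^2 .
\end{equation}
In particular $2^{-ja}\|f_j\|_{H^k(D_j)}\lesssim\lambda_j^{-d/2}\|f\|_{\tau,a}$, and the embedding gives \eqref{eq:sobolev}.

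Now apply the same bound to $h$ with $a=1$. Since $2^j\lambda_j^{-d/2}\le\tau^{-d/2}$, the algebra property gives
\[
\|f_jh_j\|_{H^k(D_j)}\lesssim\tau^{-d/2}\|h\|_{\tau,1}\|f_j\|_{H^k(D_j)} .
\]
Inserting this in \eqref{eq:dyadic} with $a=0$ proves \eqref{eq:product}.
\end{proof}

We measure solutions and source terms by
\[
\En[\bm u]=\sup_{\tau\ge1}\Big(\|\vec u\,\|_{\tau,0}+\|\p\bm u\|_{\tau,1}+\tau^{-1}\|L\bm u\|_{\tau,1}\Big),\qquad
\Nn[\bm f]=\int_1^\infty\|\bm f\|_{\tau,0}\,\D\tau .
\]

\begin{lem}[Energy estimate]\label{lem:energy}
For $\bm u\in\Dc$ we have $\En[\bm u]\le C_1\Nn[P\bm u]$.
\end{lem}

\begin{proof}
Let $w\in\Dc$ be scalar, let $\omega'\in\{0,\omega\}$, and put $f=\Box w-\omega'^2w$. Integrate
\[
-2f\,\p_tw=\p_t\big(|\p w|^2+\omega'^2w^2\big)-2\operatorname{div}_x(\p_tw\,\nabla_xw)
\]
over the region below $\Sigma_{\tau_1}$, in which $w$ has compact support. The only boundary term is $\mathcal E(\tau_1)^2$, where
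\begin{align*}
\mathcal E(\tau)^2&=\int_{\Sigma_\tau}\Big(|\p w|^2+2\,\p_tw\,\frac xt\cdot\nabla_xw+\omega'^2w^2\Big)\D x\\
&=\int_{\Sigma_\tau}\Big(\frac{\tau^2}{t^2}(\p_tw)^2+\frac1{t^2}\sum_i(L^iw)^2+\omega'^2w^2\Big)\D x .
\end{align*}
Since $\D t\,\D x=(\tau/t)\,\D\tau\,\D x$, the Cauchy--Schwarz inequality gives $\mathcal E(\tau_1)^2\le2\int_1^{\tau_1}\|f\|_{L^2(\Sigma_\tau)}\mathcal E(\tau)\,\D\tau$. Taking the supremum over bounded intervals of $\tau_1$, we obtain
\[
\sup_{\tau\ge1}\mathcal E(\tau)\le2\int_1^\infty\|f\|_{L^2(\Sigma_\tau)}\,\D\tau .
\]
The quantity $\mathcal E(\tau)$ controls the $L^2(\Sigma_\tau)$ norms of $\omega'w$ and $t^{-1}L^iw$. It also controls that of $(\tau/t)\p w$, because $\p_{x^i}=t^{-1}L^i-(x^i/t)\p_t$.

The boosts commute with $\Box$, so we may apply this to each component of $L^\alpha\bm u$ with $|\alpha|\le k$. This bounds the first and third terms of $\En[\bm u]$. It also bounds the second: since $[L^i,\p_t]=-\p_{x^i}$ and $[L^i,\p_{x^j}]=-\delta_{ij}\p_t$, each $L^\alpha\p\bm u$ is a constant coefficient combination of the $\p L^\beta\bm u$ with $|\beta|\le|\alpha|$.
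\end{proof}

\begin{prop}\label{prop:pointwise}
For $\bm u\in\Dc$, the following holds on $K$:
\[
|u^1|+|L\bm u|+t\,|\vec u\,|+\tau\,|\p\bm u|\lesssim t^{1-d/2}\,\En[\bm u].
\]
\end{prop}

\begin{proof}
The last three terms are bounded by \eqref{eq:sobolev}. The restriction of $u^1$ to $\Sigma_\tau$ has compact support, and its gradient in $x$ is $t^{-1}Lu^1$. Integrating along a ray, and using $t\approx\tau+|x|$ and $d\ge3$, we find
\[
|u^1|\lesssim\En[\bm u]\int_{|x|}^\infty(\tau+r)^{-d/2}\,\D r\lesssim t^{1-d/2}\,\En[\bm u].\qedhere
\]
\end{proof}

\section{Global stability in the settings \textbf{TL} and \textbf{SL}}\label{sec:stability}

We pose the data $\bm u(2,\cdot)=\bm\phi_0$ and $\p_t\bm u(2,\cdot)=\bm\phi_1$. Constants may now depend on $\bm F$ as well.

\begin{thm}\label{thm:main}
Let $d\ge3$, let $k>d/2$ be an integer, let $\omega>0$, and let $\bm F$ be admissible. There is $\epsilon_0>0$ with the following property. If $\bm\phi_0,\bm\phi_1$ are supported in $\{|x|\le1\}$ and
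\[
\|\bm\phi_0\|_{H^{k+1}}+\|\bm\phi_1\|_{H^k}\le\epsilon,\qquad 0<\epsilon\le\epsilon_0,
\]
then \eqref{eq:system} has a unique solution $\bm u\in C([2,\infty);H^{k+1})\cap C^1([2,\infty);H^k)$ with these data. It is smooth if the data are smooth. It vanishes outside $K$, and on $K$ it satisfies
\begin{equation}\label{eq:decay}
|u^1|+\sum_{i=1}^d|L^i\bm u|\lesssim\epsilon\,t^{1-d/2},\qquad
|\vec u\,|\lesssim\epsilon\,t^{-d/2},\qquad
|\p\bm u|\lesssim\epsilon\,\tau^{-1}t^{1-d/2}.
\end{equation}
\end{thm}

All nonlinear terms are handled by the next proposition.

\begin{prop}[Nonlinear estimate]\label{prop:nonlinear}
There are $\delta_0,C_2>0$ such that if $\bm v,\bm w\in\Dc$ satisfy $\En[\bm v],\En[\bm w]\le\delta\le\delta_0$, then $\bm F[\bm v],\bm F[\bm w]\in\Dc$ and
\[
\Nn\big[\bm F[\bm v]-\bm F[\bm w]\big]\le C_2\,\delta\,\En[\bm v-\bm w].
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:pointwise} the arguments of $\bm F$ are uniformly $O(\delta)$. For small $\delta_0$ the series for $\bm F[\bm v]$ and $\bm F[\bm w]$ therefore converge locally uniformly, with all derivatives, to elements of $\Dc$.

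A monomial of $\bm F$ has the form $z_0z_1\cdots z_p$ with $p\ge1$, where $z_0$ is a component of $\vec u$ and the other factors are components of $\vec u$ or $\p\bm u$. Applying \eqref{eq:product} $p$ times gives
\[
\|z_0z_1\cdots z_p\|_{\tau,0}\le(C_0\tau^{-d/2})^p\,\|z_0\|_{\tau,0}\prod_{i=1}^p\|z_i\|_{\tau,1},
\]
and $\En$ controls every norm on the right. The difference between the values of the monomial at $\bm v$ and at $\bm w$ is a sum of $p+1$ such products. In each, one factor comes from $\bm v-\bm w$ and the others come from $\bm v$ or $\bm w$.

Since the power series converges, there is $B$ such that the absolute values of its coefficients of degree $p+1$ have sum at most $B^p$ for all $p\ge1$. If $BC_0\delta_0\le\frac12$, we conclude that
\[
\big\|\bm F[\bm v]-\bm F[\bm w]\big\|_{\tau,0}\le\sum_{p\ge1}(p+1)\big(BC_0\delta\,\tau^{-d/2}\big)^p\,\En[\bm v-\bm w]\lesssim\delta\,\tau^{-d/2}\,\En[\bm v-\bm w].
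\]
This is integrable in $\tau$ because $d\ge3$.
\end{proof}

We next recall the local theory. Multiply $\bm F$ by a cutoff equal to one near the origin, so that it becomes smooth and compactly supported. Decrease $\delta_0$ so that Proposition \ref{prop:nonlinear} is unaffected. For small $\epsilon$ the cutoff has no effect on a solution obeying \eqref{eq:decay}.

The vector $z=(\bm u,\p\bm u)$ solves a semilinear symmetric hyperbolic system
\begin{equation}\label{eq:firstorder}
\p_tz=\sum_iA_i\,\p_{x^i}z+A(z)z,
\end{equation}
with constant matrices $A_i$ and smooth $A$. Since $k>d/2$, the following facts are standard; see \cite[Chapter 6]{Rauch}.
\begin{itemize}
\item There is a unique maximal solution $\bm u\in C([2,T_*);H^{k+1})\cap C^1([2,T_*);H^k)$. It is supported in $K$, and it is smooth if the data are.
\item If $z$ is bounded on $[2,T_*)\times\R^d$, then $T_*=\infty$.
\item If $\epsilon$ is small, then $T_*>4$ and $\|z(t)\|_{L^\infty}\lesssim\|z(t)\|_{H^k}\lesssim\epsilon$ for $2\le t\le4$.
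\end{itemize}
We also use Moser's inequality: $\|\p_x^{\beta_1}z\cdots\p_x^{\beta_l}z\|_{L^2}\lesssim\|z\|_{L^\infty}^{l-1}\|z\|_{H^k}$ whenever $\sum_i|\beta_i|\le k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: replacing the data by a source.} Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le\frac52$ and $\chi=1$ for $t\ge3$. Extend $\chi\bm u$ by zero to $t<2$. For $t<T_*$ it solves the equation
\begin{equation}\label{eq:forced}
P\bm w=\bm G+\bm F[\bm w],\qquad\text{where}\quad \bm G=\chi\bm F[\bm u]-\bm F[\chi\bm u]-2\chi'\p_t\bm u-\chi''\bm u .
\end{equation}
The source $\bm G$ is supported in $K\cap\{\frac52\le t\le3\}$, and we extend it by zero to $\R^{1+d}$.

Note that $\bm G$ is a smooth function of $(t,z)$ which vanishes at $z=0$. Use \eqref{eq:firstorder} to eliminate time derivatives of $z$. Then each spacetime derivative of $\bm G$ of order at most $k$ is a finite sum of terms $\Phi(t,z)\,\p_x^{\beta_1}z\cdots\p_x^{\beta_l}z$, with $\Phi$ smooth, $l\ge1$ and $\sum_i|\beta_i|\le k$. Moser's inequality gives $\|\bm G\|_{H^k(\R^{1+d})}\lesssim\epsilon$.

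Mollifying with kernels supported in $\{|x|\le t\le1\}$, choose $\bm G_j\in\Dc$ supported in $\{t\le4\}$ with $\|\bm G_j-\bm G\|_{H^k(\R^{1+d})}\le2^{-j}\epsilon$. For functions supported in the compact set $K\cap\{t\le4\}$, Cauchy--Schwarz in $\tau$ gives $\Nn[\,\cdot\,]\lesssim\|\cdot\|_{H^k(\R^{1+d})}$. Therefore
\[
\Nn[\bm G_j]\le C_3\epsilon,\qquad\sum_{j\ge1}\Nn[\bm G_{j+1}-\bm G_j]<\infty .
\]

\emph{Step 2: iteration.} Put $\delta=2C_1C_3\epsilon$, and take $\epsilon_0$ so small that $\delta\le\delta_0$ and $C_1C_2\delta\le\frac12$. Let $\bm w_0=0$. For $j\geq1$ let $\bm w_j$ be the solution of the linear equation
\[
P\bm w_j=\bm G_j+\bm F[\bm w_{j-1}]
\]
which vanishes for $t\le1$. Suppose that $\bm w_{j-1}\in\Dc$ and $\En[\bm w_{j-1}]\le\delta$. Then $\bm w_j\in\Dc$ by finite speed of propagation, and Lemma \ref{lem:energy} and Proposition \ref{prop:nonlinear} give
\[
\En[\bm w_j]\le C_1C_3\epsilon+C_1C_2\delta^2\le\delta .
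\]
So this holds for all $j$. The same two results give
\[
\En[\bm w_{j+1}-\bm w_j]\le\tfrac12\,\En[\bm w_j-\bm w_{j-1}]+C_1\Nn[\bm G_{j+1}-\bm G_j],
\]
and hence $\sum_j\En[\bm w_{j+1}-\bm w_j]<\infty$. By Proposition \ref{prop:pointwise}, $\bm w_j$ and $\p\bm w_j$ converge uniformly on $\R^{1+d}$. The limit $\bm w$ is a $C^1$ function supported in $K$. It solves \eqref{eq:forced} on $\R^{1+d}$ in the sense of distributions, and it obeys \eqref{eq:decay}.

\emph{Step 3: conclusion.} On $\{t<T_*\}$ the difference $\bm v=\bm w-\chi\bm u$ is $C^1$ and supported in $K$. Since $\bm F$ is Lipschitz, $|P\bm v|\lesssim|\bm v|+|\p\bm v|$. The usual energy inequality on the slices of constant $t$, which extends to such $\bm v$ by mollification, and Gronwall's lemma give $\bm v=0$.

Thus $\bm u=\bm w$ obeys \eqref{eq:decay} for $3\le t<T_*$. For $2\le t\le3$ it obeys \eqref{eq:decay} because $|z|\lesssim\epsilon$ there. In particular $z$ is bounded, so $T_*=\infty$.
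\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
A translation and a dilation of $\R^{1+d}$ move the given ball to $\{t=2,\ |x|\le1\}$. They preserve the wave maps equation, and they replace $\ell$ by another affine function with the same sign of $\sigma$. Since $\Psi$ is a local diffeomorphism, the perturbed data correspond to small data for $\bm u$ supported in the unit ball.

In both cases \textbf{TL} and \textbf{SL} we have $\kappa\sigma<0$, so Theorem \ref{thm:main} applies to \eqref{eq:exact}. The solution satisfies $|\vec u\,|\le\frac12$, and $\Psi(\ell+u^1,\vec u\,)$ is a smooth wave map for $t\ge2$ by Proposition \ref{prop:equations}. By \eqref{eq:decay} we have $|\bm u|+|\p\bm u|\lesssim\epsilon\,t^{1-d/2}$. As the metric \eqref{eq:metric} does not depend on $\theta$, this is the asserted closeness and convergence. Reversing time gives the same result in the past.
\end{proof}

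\section{Instability for the opposite sign}\label{sec:instability}

Suppose now that $\kappa\sigma>0$, so that $\phS$ is timelike with $\kappa<0$ or spacelike with $\kappa>0$. Fix a smooth $\psi\ge0$ supported in the unit ball, with $\int\psi\,\D x=1$. Consider the smooth solution of \eqref{eq:exact} whose data at $t=2$ all vanish, except that the second component has $\p_tu^2=\epsilon\psi$. Set
\[
\Lambda(\epsilon)=\sup_{t\ge2,\ x\in\R^d}\big(|\vec u\,|+|\p\bm u|\big),
\]
with $\Lambda(\epsilon)=\infty$ if the solution does not exist in the domain of \eqref{eq:chart} for all $t\ge2$.

\begin{prop}\label{prop:unstable}
Let $\kappa\sigma>0$ and $d\ge3$. There is $c_0>0$ such that $\Lambda(\epsilon)\ge c_0\sqrt\epsilon$ for all $0<\epsilon\le1$. If $d=3$, then $\Lambda(\epsilon)\ge c_0$ for all $0<\epsilon\le1$.
\end{prop}

\begin{proof}
Write $\kappa\sigma=\lambda^2$ with $\lambda>0$. Choose $c_1>0$ so small that $\Lambda\le c_1$ implies $|q|\le C\Lambda\le\lambda^2/2$. If $\Lambda>c_1$ there is nothing to prove, so assume $\Lambda\le c_1$. The component $w=u^2$ is supported in $K$ and solves
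\[
\p_t^2w-\Delta w=Vw,\qquad V=\lambda^2+\kappa q\in[\lambda^2/2,\,2\lambda^2].
\]
Thus $I(t)=\int w(t,x)\,\D x$ satisfies $I(2)=0$, $I'(2)=\epsilon$ and $I''=\int Vw\,\D x$. Moreover
\begin{equation}\label{eq:average}
|I|+|I'|\lesssim\Lambda t^d,\qquad|I''-\lambda^2I|\lesssim\Lambda^2t^d .
\end{equation}
Integrating $\big(e^{-\lambda t}(I'+\lambda I)\big)'=e^{-\lambda t}(I''-\lambda^2I)$ over $[2,\infty)$ gives $\epsilon\lesssim\Lambda^2$. This is the first claim.

When $d=3$ the forward fundamental solution of $\p_t^2-\Delta$ is a positive measure. Regard $V$ as a given bounded positive function. The Duhamel series for $w$ converges uniformly on bounded time intervals and has nonnegative terms, so $w\ge0$. Hence $I''\ge\frac12\lambda^2I\ge0$. Since $I'(2)>0$, the function $I$ grows exponentially, which contradicts \eqref{eq:average}. So $\Lambda>c_1$ when $d=3$.
\end{proof}

\end{document}
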